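\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{{\rm id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short route to the diffusion on $\mathbf{SL}(2)$]
{A critical drift-diffusion equation:\\ a short route to the diffusion on $\mathbf{SL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short and self-contained proof of a theorem of Morfe, Otto and Wagner.
The theorem describes the expected position $u$ of a planar diffusion with a critical
divergence-free Gaussian drift in terms of a diffusion $F$ on $\mathbf{SL}(2)$.
Starting from the identity map, we apply one two-scale expansion per dyadic Fourier shell,
going from large to small scales. In this order, the homogenization residuum is an explicit
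orthogonal sum, and the increments of $u$ are handled by Taylor's formula.
Neither a flux corrector nor stochastic calculus for fields is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note reproves the main theorem of \cite{MOW}, including the homogenization
estimate that is imported there from \cite{CMOW,MOW24}. The theorem grew out of
\cite{OW24}. Background and an extension to higher dimensions can be found in \cite{MOW25}.

\subsection{The Gaussian drift $b$, the process $X$, and the expected position $u$}

Let $b$ be the stationary centered Gaussian vector field on $\mathbb{R}^2$ with covariance
\begin{align}\label{cov}
\E\, b(x)\otimes b(y)=\varepsilon^2\int_{|k|\le1}\frac{dk}{2\pi}\,e^{\iota k\cdot(x-y)}
\Big(\id-\frac{k\otimes k}{|k|^2}\Big),
\end{align}
where $\varepsilon>0$ is the P\'eclet number. Its realizations are smooth and satisfy
$\nabla\cdot b=0$. Given an independent Brownian motion $W$, let $X$ solve
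\begin{align}\label{sde}
dX=b(X)dt+\sqrt2\,dW,\qquad X_0=x.
\end{align}
The average $u(x,t)$ of $X_t$ over $W$ alone solves the Kolmogorov equation
\begin{align}\label{pde}
\partial_tu=b\cdot\nabla u+\triangle u,\qquad u(x,0)=x.
\end{align}

\medskip

We work in Cartesian coordinates and sum over repeated spatial indices. As in \cite{MOW},
the gradient of a vector field is the transposed Jacobian, $(\nabla v)_{ij}=\partial_iv^j$.
Accordingly, $(\nabla\cdot f)^j=\partial_if_{ij}$ for a matrix field $f$.
We write $M^\dagger$ for the transpose and $M:M'={\rm tr}M^\dagger M'$. For any random
tensor $g$ we set
\begin{align*}
\|g\|^2:=\E|g|^2,
\end{align*}
with the Frobenius norm $|\cdot|$. Stationarity is always understood jointly with $b$,
and we drop the spatial argument of stationary fields under $\E$.
Finally, $\lesssim$ stands for $\le$ up to a universal factor.

\subsection{The diffusion $F$ on $\mathbf{SL}(2)$ and its second moments}

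In terms of the basis
\begin{align*}
E_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
E_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\end{align*}
of $\mathfrak{sl}(2)$, the Brownian motion $B$ singled out in \cite{MOW} has the covariance
\begin{align}\label{covB}
\E B_\tau\otimes B_\tau
=\tau\big(\tfrac14E_1\otimes E_1+\tfrac14E_2\otimes E_2+\tfrac12E_3\otimes E_3\big).
\end{align}
Since the $E_i$ are orthogonal matrices,
\begin{align}\label{BB}
\E B_\tau^\dagger B_\tau=\E B_\tau B_\tau^\dagger=\tau\,\id.
\end{align}
For $\tau_*\ge0$, the process $\tau\mapsto F_{\tau_*,\tau}$ is defined by the It\^o
equation\footnote{Because of $\E B_\tau^2=0$, it agrees with the Stratonovich equation,
so that $\det F=1$.}
\begin{align}\label{F}
dF=F\,dB\quad\mbox{for }\tau\ge\tau_*,\qquad
F_{\tau_*,\tau}=\id\quad\mbox{for }\tau\le\tau_*.
\end{align}

\medskip

We also write $F_J$ for $F_{\tau_*,\tau}$, where $J=[\tau_*,\tau]$ may be empty.
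The matrix $F_J$ depends only on the increments of $B$ in $J$. By uniqueness for \eqref{F},
It\^o's isometry and \eqref{BB},
\begin{align}\label{flow}
F_{\tau_*,\tau}=F_{\tau_*,\sigma}F_{\sigma,\tau}\quad\mbox{for }\tau_*\le\sigma\le\tau,
\qquad\E F_J=\id,\qquad\|F_J\|^2=2e^{|J|}.
\end{align}
For two intervals this yields
\begin{align}\label{FF}
\E\, F_J:F_{J'}=2e^{|J\cap J'|}.
\end{align}
Indeed, factorize both matrices at the end points of $J\cap J'$. Each factor that belongs
to an interval outside of $J\cap J'$ appears once and is independent of all the others,
so it may be replaced by its expectation $\id$.

\subsection{The theorem of Morfe, Otto and Wagner on $u$ and $F$}

The two objects are related through the change of variables
\begin{align*}
\lambda(s):=\sqrt{1+\tfrac{\varepsilon^2}{2}\ln(1+s)},\qquad\tau(s):=\ln\lambda(s).
\end{align*}

\begin{theorem}[{\cite[Theorem 1]{MOW}}]\label{thm}
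One can couple $B$ to $b$ in such a way that, for every $x\neq0$ and every $T>0$,
\begin{align}\label{main}
\E\fint_0^Tdt\,\frac1{|x|^2}\big|u(x,t)-u(0,t)-F^\dagger_{\tau(|x|^2),\tau(T)}x\big|^2
\lesssim\varepsilon^2\,\E|F_{0,\tau(T)}|^2 .
\end{align}
\end{theorem}

By \eqref{flow}, the r.~h.~s.~equals $2\varepsilon^2\lambda(T)$. We use the same coupling
as \cite{MOW}; it depends on neither $x$ nor $T$. The regime of interest is
$\varepsilon\ll1$, but our proof gives \eqref{main} with one constant for all
$\varepsilon>0$.

\subsection{Homogenization from large to small scales and the proxies $U_n$}

The super-diffusivity of \eqref{sde} was first studied rigorously by resolvent methods
\cite{TV,CHT}. The sharp growth of the diffusivity was obtained in \cite{CMOW} by
scale-by-scale homogenization, and a quenched invariance principle followed in \cite{ABK}.
To our knowledge, the existing proofs \cite{MOW,MOW25} of Theorem \ref{thm} both rest on
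the scheme of \cite{CMOW}, which adds larger and larger scales to the drift.
In its streamlined form \cite{MOW24}, one passes to a stream function and solves
field-valued It\^o equations for a proxy corrector, a proxy flux corrector and a residuum.
Four of their moments are then estimated by differential inequalities.
The increments in \eqref{main} require one more It\^o equation, together with four
two-point covariation estimates \cite[Section 3]{MOW}.

\medskip

We add the scales in the opposite order. For $n\ge0$, let $b_n$ be the part of $b$ with
wave vectors $|k|\le2^{-n}$, and set
\begin{align*}
\lambda_n:=\lambda(4^n-1)=\sqrt{1+n\varepsilon^2\ln2},\qquad\tau_n:=\ln\lambda_n,\qquad
\mathcal{L}_n:=b_n\cdot\nabla+\lambda_n\triangle .
\end{align*}
Thus $\mathcal{L}_0$ is the generator in \eqref{pde}, and $\mathcal{L}_n$ is its expected
form on the length scale $2^n$. With $\mathcal{F}$ denoting the Fourier transform,
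define stationary Gaussian fields $\phi_\tau$ by
\begin{align}\label{phi}
\mathcal{F}\phi_\tau(k):=\frac{I(\Lambda(k)<e^\tau)}{\Lambda(k)|k|^2}\,\mathcal{F}b(k),
\quad\mbox{where}\quad\Lambda(k):=\sqrt{1+\varepsilon^2\ln\tfrac1{|k|}}
\quad\mbox{for }0<|k|\le1.
\end{align}
For $n\ge1$ we introduce the increments
\begin{align*}
\beta_n:=b_{n-1}-b_n,\qquad v_n:=\phi_{\tau_n}-\phi_{\tau_{n-1}},\qquad
\delta_n:=\tau_n-\tau_{n-1}.
\end{align*}
The fields $\beta_n$ and $v_n$ live on the shell $2^{-n}<|k|\le2^{1-n}$, on which
$\lambda_{n-1}\le\Lambda<\lambda_n$. Disjoint shells carry independent parts of $b$.
Hence the $\beta_n$ are independent, and $v_n$, a linear function of $\beta_n$,
is independent of $b_n$.

\medskip

Given $N\ge0$, we define proxies $U_N,\dots,U_0$ by the downward recursion
\begin{align}\label{U}
U_N(x):=x,\qquad U_{n-1}:=(1+v_n\cdot\nabla)U_n .
\end{align}
Each $U_n-U_N$ is a smooth stationary field determined by $b_n$. It is a polynomial in
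Gaussian fields, so all its moments are finite. For $4^N\sim1+T$, the proxy $U_0$ will
approximate $u$, and $U_n$ describes $U_0$ on the scale $2^n$.

\medskip

The diffusivities $\lambda_n$, the fields \eqref{phi}, the use of two-scale expansions on
independent shells, and the passage to the parabolic problem by an energy estimate all come
from \cite{CMOW,MOW24}. In fact, if one multiplies out \eqref{U} and discards all terms with
second or higher derivatives of the $v_n$, one essentially recovers the proxy of \cite{CMOW}.
Formula \eqref{U} is a form of reiterated homogenization \cite{BLP}. Inductions that add a
smaller scale at each step were used for other models in \cite{BO,AV}.
Recursive approximations of resolvents in Wiener chaos, as in \cite{YY,CMT}, are similar
in spirit. What we add is the observation that for \eqref{U}, the residua of the individual
steps telescope, are orthogonal, and are controlled by $\|\nabla U_n\|$ alone.

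\subsection{The coupling, and the covariances of the fields $v_n$}

Following \cite{MOW}, we take for $B$ the continuous version of
\begin{align}\label{coupling}
B_\tau:=\nabla\phi_\tau(0),\quad\mbox{so that}\quad\nabla v_n(0)=B_{\tau_n}-B_{\tau_{n-1}}.
\end{align}
If $g$ and $g'$ arise from $b$ through bounded scalar Fourier multipliers $a$ and $a'$,
then \eqref{cov} reads in polar coordinates $k=\rho\theta$
\begin{align}\label{polar}
\E\, g\otimes g'=\varepsilon^2\int_0^1d\rho\,\rho\fint_{S^1}d\theta\,
(a\overline{a'})(\rho\theta)\,\theta^\perp\otimes\theta^\perp,
\quad\mbox{and we have}\quad\varepsilon^2\frac{d\rho}{\rho}=-2\Lambda\,d\Lambda.
\end{align}
Therefore the centered Gaussian process $B$ has independent increments, and
\begin{align*}
\E B_\tau\otimes B_\tau=2\int_1^{e^\tau}\frac{d\Lambda}{\Lambda}\fint_{S^1}d\theta\,
(\theta\otimes\theta^\perp)\otimes(\theta\otimes\theta^\perp).
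\end{align*}
For $\theta=(\cos\alpha,\sin\alpha)$ and $\theta^\perp=(-\sin\alpha,\cos\alpha)$ we have
$2\,\theta\otimes\theta^\perp=-E_1\sin2\alpha+E_2\cos2\alpha-E_3$.
Averaging over $\alpha$ gives \eqref{covB}, so $B$ has the required law.

\medskip

Since $\fint_{S^1}d\theta\,\theta^\perp\otimes\theta^\perp=\frac12\id$,
formula \eqref{polar} also yields
\begin{align}\label{bv}
\E\,\beta_n\otimes v_n=(\lambda_n-\lambda_{n-1})\,\id,\qquad
\|\beta_{n+1}\|^2\le\|b_n\|^2=\tfrac12\varepsilon^24^{-n}.
\end{align}
Using in addition \eqref{BB}, \eqref{coupling}, and $|k|>2^{-n}$ on the $n$-th shell,
we obtain
\begin{align}\label{vv}
\E(\nabla v_n)^\dagger\nabla v_n=\delta_n\id,\qquad
\E\, v_n\otimes v_n=\tfrac12\|v_n\|^2\,\id,\qquad\tfrac12\|v_n\|^2\le4^n\delta_n.
\end{align}
For the covariance of $v_n(0)$ and $B_\tau$, the integrand in \eqref{polar} is odd in
$\theta$. By Gaussianity,
\begin{align}\label{parity}
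v_n(0)\ \mbox{is independent of $B$, and in particular of }\nabla v_n(0).
\end{align}
Lastly, $\delta_{n+1}=\frac12\ln(1+\lambda_n^{-2}\varepsilon^2\ln2)$ decreases in $n\ge0$
and satisfies
\begin{align}\label{delta}
\delta_{n+1}\le\frac{\varepsilon^2}{\lambda_n^2}\le\varepsilon^2,
\qquad\mbox{and}\qquad\delta_{n+1}\le\frac1{2n}\quad\mbox{for }n\ge1.
\end{align}

\section{Proof of the Main Result}

Theorem \ref{thm} follows from three properties of the proxies, which we prove in
Section \ref{sec:lemmas}. They hold for all $0\le n\le N$. The first one says that on the
scale $2^n$, the map $U_n$ is close to $U_0$ and almost affine.

\begin{lemma}\label{lem:size}
We have
\begin{align*}
\|U_0-U_n\|^2\lesssim(4^n-1)\,\varepsilon^2\lambda_N
\qquad\mbox{and}\qquad
\|\nabla^2U_n\|^2\lesssim4^{-n}\varepsilon^2\lambda_N.
\end{align*}
\end{lemma}

The second one says that $U_0$ is almost harmonic for the generator of $X$.

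\begin{lemma}\label{lem:res}
There is a smooth stationary matrix field $f$, polynomial in Gaussian fields, with
\begin{align*}
\mathcal{L}_0U_0=b_N+\nabla\cdot f\qquad\mbox{and}\qquad
\|f\|^2\lesssim\varepsilon^2\lambda_N.
\end{align*}
\end{lemma}

The third one reflects that the gradient of \eqref{U} is close to an Euler scheme for
\eqref{F}.

\begin{lemma}\label{lem:euler}
We have
\begin{align*}
\|\nabla U_n(0)-F_{\tau_n,\tau_N}\|^2\lesssim\varepsilon^2\lambda_N.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $N\ge0$ be the largest integer with $4^N-1\le T$, so that $\lambda_N\le\lambda(T)$.
Let $n$ be the largest integer in $[0,N]$ with $4^n-1\le|x|^2$.

\medskip

\textit{Step 1 (From $u$ to $U_0$).} By \eqref{pde} and Lemma \ref{lem:res}, the stationary
field $r:=u-U_0$ solves
\begin{align*}
\partial_tr-\mathcal{L}_0r=b_N+\nabla\cdot f,\qquad r(\cdot,0)=U_N-U_0.
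\end{align*}
We multiply by $2r$ and take the expectation.\footnote{The qualitative integrability of $u$
needed here is standard; see Subsection \ref{ss:app}.} Spatial derivatives of stationary
fields have mean zero. This removes the term $\nabla\cdot(|r|^2b)$ and lets us integrate by
parts:
\begin{align*}
\frac{d}{dt}\|r\|^2+2\|\nabla r\|^2=2\E\, r\cdot b_N-2\E\nabla r:f
\le\frac1T\|r\|^2+T\|b_N\|^2+\|\nabla r\|^2+\|f\|^2.
\end{align*}
Integration against $e^{-t/T}$, followed by Lemma \ref{lem:size}, \eqref{bv} and
Lemma \ref{lem:res}, gives
\begin{align*}
\fint_0^Tdt\,\|\nabla r\|^2\lesssim\frac1T\|U_0-U_N\|^2+T\|b_N\|^2+\|f\|^2
\lesssim\varepsilon^2\lambda_N.
\end{align*}
By stationarity, $\|r(x,t)-r(0,t)\|\le|x|\,\|\nabla r(\cdot,t)\|$. Hence it suffices to prove
\eqref{main} with $U_0(x)-U_0(0)$ in place of $u(x,t)-u(0,t)$.

\medskip

\textit{Step 2 (From $U_0$ to $F$).} Since $U_0-U_n$ is stationary and $4^n-1\le|x|^2$,
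Lemma \ref{lem:size} gives
\begin{align*}
\|(U_0-U_n)(x)-(U_0-U_n)(0)\|^2\lesssim|x|^2\varepsilon^2\lambda_N.
\end{align*}
By Taylor's formula and the stationarity of $\nabla^2U_n$,
\begin{align*}
\|U_n(x)-U_n(0)-(\nabla U_n(0))^\dagger x\|^2\le|x|^4\|\nabla^2U_n\|^2
\lesssim|x|^2\varepsilon^2\lambda_N.
\end{align*}
The last bound follows from Lemma \ref{lem:size} and $|x|^2<4^{n+1}$ if $n<N$, and from
$\nabla^2U_N=0$ if $n=N$. Together with Lemma \ref{lem:euler}, these two estimates yield
\begin{align*}
\|U_0(x)-U_0(0)-F_{\tau_n,\tau_N}^\dagger x\|^2\lesssim|x|^2\varepsilon^2\lambda_N.
\end{align*}

\medskip

\textit{Step 3 (Removing the dyadic rounding).} It remains to pass from $J:=[\tau_n,\tau_N]$
to $J':=[\tau(|x|^2),\tau(T)]$. Both lie in $[0,\tau(T)]$. By the choice of $n$ and $N$,
we have $J\setminus J'\subset[\tau_n,\tau_{n+1}]$ and
$J'\setminus J\subset[\tau_N,\tau_{N+1}]$. Thus \eqref{FF} and \eqref{delta} give
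\[
\|F_J-F_{J'}\|^2=2\big(e^{|J|}+e^{|J'|}-2e^{|J\cap J'|}\big)
\le2\lambda(T)(\delta_{n+1}+\delta_{N+1})\le4\varepsilon^2\lambda(T).\qedhere
\]
\end{proof}

\section{Proofs of Lemmas \ref{lem:size}, \ref{lem:res} and \ref{lem:euler}}
\label{sec:lemmas}

\subsection{Strategy of Proof}

We estimate everything in terms of $A_n:=\|\nabla U_n\|^2$. For $1\le n\le N$, consider the
increment in \eqref{U} and its gradient,
\begin{align}\label{w}
w_n:=U_{n-1}-U_n=v_n\cdot\nabla U_n,\qquad
\nabla w_n=\nabla v_n\nabla U_n+(v_n\cdot\nabla)\nabla U_n.
\end{align}
Since $v_n$ is independent of $U_n$, the last two terms are orthogonal by \eqref{parity},
and \eqref{vv} gives
\begin{align}\label{wnorm}
\|w_n\|^2\le4^n\delta_nA_n,\qquad
\delta_nA_n\le\|\nabla w_n\|^2\le\delta_n\big(A_n+4^n\|\nabla^2U_n\|^2\big).
\end{align}
The field $w_n$ is a function of $b_{n-1}$, and its conditional expectation given $b_n$
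vanishes. Hence the $w_n$ are mutually orthogonal, as are their derivatives, and
\begin{align}\label{pyth}
A_{n-1}=A_n+\|\nabla w_n\|^2,\qquad A_N=2.
\end{align}
In particular $A_n$ decreases in $n$, and
\begin{align}\label{tele}
\sum_{n=1}^N\delta_nA_n\le A_0.
\end{align}
We will show that the Hessian term in \eqref{wnorm} is negligible, so that
$A_0\lesssim\lambda_N$. We will then show that the $n$-th step creates a residuum of squared
norm $\lesssim\varepsilon^2\delta_nA_n$, which is summable by \eqref{tele}.

\medskip

Errors of second order in $\delta_n$ are measured by $\eta_n:=\min\{\varepsilon^2,\frac1n\}$.
By \eqref{delta}, and by comparing the sum with an integral,
\begin{align}\label{eta}
\min\{\delta_n,1\}\le\eta_n,\qquad\delta_{n+1}\le\eta_n,\qquad
S:=\sum_{n\ge1}\eta_n^2\le2\min\{\varepsilon^2,1\}.
\end{align}

\subsection{Proof of Lemma \ref{lem:size}}

We bound the Hessian first and then $A_n$.

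\medskip

\textit{Step 1 (The Hessian).} We claim that for $0\le n\le N$,
\begin{align}\label{hess}
4^n\|\nabla^2U_n\|^2\le27\,\delta_{n+1}A_n.
\end{align}
Say that a stationary field $g$ has bandwidth $\rho$ if, for each of its components,
the Fourier transform of $z\mapsto\E g(z)g(0)$ is supported in $\{|k|\le\rho\}$.
In this case $\|\nabla g\|\le\rho\|g\|$. Sums and derivatives preserve the bandwidth.
In a product of independent fields the bandwidths add, because the two-point functions
multiply.

\medskip

Now $v_m$ has bandwidth $2^{1-m}$. By downward induction, $\nabla U_m$ has bandwidth
$2^{1-m}$ and $w_m$ has bandwidth $2^{2-m}$. The first fact gives
$4^m\|\nabla^2U_m\|^2\le4A_m$, so that $\|\nabla w_m\|^2\le5\delta_mA_m$ by \eqref{wnorm}.
The second fact and the monotonicity of $\delta_m$ and $A_m$ then give \eqref{hess}:
\begin{align*}
\|\nabla^2U_n\|^2=\sum_{m=n+1}^N\|\nabla^2w_m\|^2
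\le\sum_{m=n+1}^N4^{2-m}\,5\delta_mA_m\le\frac{80}{3}\,4^{-n}\delta_{n+1}A_n.
\end{align*}

\medskip

\textit{Step 2 (The gradient, and conclusion).} We insert \eqref{hess} into \eqref{wnorm}
and \eqref{pyth}. By \eqref{eta} we have $\delta_n\delta_{n+1}\le(1+\delta_n)\eta_n^2$,
so that
\begin{align*}
A_{n-1}\le(1+\delta_n+27\delta_n\delta_{n+1})A_n\le e^{\delta_n+27\eta_n^2}A_n.
\end{align*}
Iterating from $A_N=2$, and recalling $S\le2$, we obtain
\begin{align}\label{A}
A_n\le2e^{27S}\frac{\lambda_N}{\lambda_n}\lesssim\lambda_N.
\end{align}
The second estimate of the lemma follows from \eqref{hess}, \eqref{delta} and \eqref{A}.
For the first one we use orthogonality, \eqref{wnorm}, \eqref{delta} and \eqref{A}:
\begin{align*}
\|U_0-U_n\|^2=\sum_{m=1}^n\|w_m\|^2\le\varepsilon^2A_0\sum_{m=1}^n4^m
\lesssim(4^n-1)\,\varepsilon^2\lambda_N.
\end{align*}
This proves Lemma \ref{lem:size}.\qed

\subsection{Proof of Lemma \ref{lem:res}}

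We compute the residuum of one step, estimate it, and sum over the steps.

\medskip

\textit{Step 1 (The residuum $f_n$).} By the definitions of $\mathcal{L}_n$ and $w_n$,
and since $\nabla\cdot b_{n-1}=0$,
\begin{align*}
\mathcal{L}_{n-1}U_{n-1}-\mathcal{L}_nU_n
=\nabla\cdot\big(b_{n-1}\otimes w_n+\lambda_{n-1}\nabla w_n
-(\lambda_n-\lambda_{n-1})\nabla U_n\big)+\beta_n\cdot\nabla U_n.
\end{align*}
Define $h_n$ by $\mathcal{F}h_n=\Lambda\mathcal{F}v_n$, so that $-\triangle h_n=\beta_n$
and $\nabla\cdot h_n=0$. Then Leibniz' rule shows that
\begin{align*}
\beta_n\cdot\nabla U_n
=\partial_i\big(h_n^j\,\partial_j\partial_iU_n-\partial_ih_n^j\,\partial_jU_n
-h_n^i\,\triangle U_n\big).
\end{align*}
Inserting this and \eqref{w}, we find
\begin{align}\label{step}
\mathcal{L}_{n-1}U_{n-1}-\mathcal{L}_nU_n=\nabla\cdot f_n,\qquad f_n:=f_n'+f_n''+f_n''',
\end{align}
where
\begin{align*}
f_n'&:=b_{n-1}\otimes w_n-(\lambda_n-\lambda_{n-1})\nabla U_n,\\
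f_n''&:=(\lambda_{n-1}\nabla v_n-\nabla h_n)\nabla U_n,\\
f_n'''&:=\big((\lambda_{n-1}v_n+h_n)\cdot\nabla\big)\nabla U_n-h_n\otimes\triangle U_n.
\end{align*}
All three fields are functions of $b_{n-1}$ with vanishing conditional expectation given
$b_n$. For $f_n''$ and $f_n'''$, this holds because $v_n$ and $h_n$ are centered and
independent of $b_n$. For $f_n'$, it follows from \eqref{bv}:
\begin{align}\label{cond}
\E[b_{n-1}\otimes w_n\,|\,b_n]=\E[(b_n+\beta_n)\otimes v_n\,|\,b_n]\,\nabla U_n
=(\lambda_n-\lambda_{n-1})\nabla U_n.
\end{align}

\medskip

\textit{Step 2 (Estimate of $f_n$).} We claim that
\begin{align}\label{fn}
\|f_n\|^2\lesssim\varepsilon^2\delta_nA_n.
\end{align}
By \eqref{cond}, $f_n'$ is $b_{n-1}\otimes w_n$ minus its conditional expectation. Hence
\begin{align*}
\|f_n'\|\le\|b_{n-1}\otimes w_n\|\le\sum_{m\ge n}\|\beta_m\otimes w_n\|.
\end{align*}
Fix $m$ and condition on all $\beta_l$ with $l\neq m$. Each shell enters \eqref{U} at most
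once, so $w_n(0)$ is an affine function of the field $\beta_m$. Thus it is conditionally
Gaussian, while the law of $\beta_m(0)$ is unaffected by the conditioning.
Every Gaussian vector $Y$, centered or not, satisfies $\E|Y|^4\le3(\E|Y|^2)^2$.
The conditional Cauchy--Schwarz inequality therefore gives
$\|\beta_m\otimes w_n\|^2\le3\|\beta_m\|^2\|w_n\|^2$. By \eqref{bv} and \eqref{wnorm},
\begin{align*}
\|f_n'\|^2\lesssim\Big(\sum_{m\ge n}\varepsilon2^{-m}\Big)^2\|w_n\|^2
\lesssim\varepsilon^2\delta_nA_n.
\end{align*}
The other two fields are sums of products of independent factors. We use
$\lambda_{n-1}\le\Lambda<\lambda_n$ on the $n$-th shell, together with \eqref{vv},
\eqref{hess} and \eqref{delta}:
\begin{align*}
\|f_n''\|^2&\le(\lambda_n-\lambda_{n-1})^2\|\nabla v_n\|^2A_n
\le2(\lambda_n^2-\lambda_{n-1}^2)\delta_nA_n\lesssim\varepsilon^2\delta_nA_n,\\
\|f_n'''\|^2&\lesssim\lambda_n^2\|v_n\|^2\|\nabla^2U_n\|^2
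\lesssim\lambda_n^2\delta_{n+1}\,\delta_nA_n\le\varepsilon^2\delta_nA_n.
\end{align*}

\medskip

\textit{Step 3 (Summation).} Since $\mathcal{L}_NU_N=b_N$, summing \eqref{step} gives
$\mathcal{L}_0U_0=b_N+\nabla\cdot f$ with $f:=\sum_{n=1}^Nf_n$. By Step 1, the $f_n$ are
mutually orthogonal. Hence \eqref{fn}, \eqref{tele} and \eqref{A} yield
\begin{align*}
\|f\|^2=\sum_{n=1}^N\|f_n\|^2\lesssim\varepsilon^2\sum_{n=1}^N\delta_nA_n
\le\varepsilon^2A_0\lesssim\varepsilon^2\lambda_N.
\end{align*}
This proves Lemma \ref{lem:res}.\qed

\subsection{Proof of Lemma \ref{lem:euler}}

The norms of both matrices are controlled by \eqref{A} and \eqref{flow}, so it remains to
compute their correlation $C_n:=\E\,\nabla U_n(0):F_{\tau_n,\tau_N}$. For $1\le n\le N$, set
\begin{align*}
G:=F_{\tau_{n-1},\tau_n}=\id+\int_{\tau_{n-1}}^{\tau_n}F_{\tau_{n-1},\tau}\,dB_\tau .
\end{align*}
By \eqref{w} and \eqref{flow} we have, with all fields evaluated at the origin,
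\begin{align*}
\nabla U_{n-1}=(\id+\nabla v_n)\nabla U_n+v_n^i\,\partial_i\nabla U_n,\qquad
F_{\tau_{n-1},\tau_N}=G\,F_{\tau_n,\tau_N}.
\end{align*}
Here $v_n$ and $G$ are functions of $\beta_n$, whereas $U_n$ and $F_{\tau_n,\tau_N}$ are
functions of the independent field $b_n$. Moreover,
\begin{align*}
\E\, v_n^iG=0\qquad\mbox{and}\qquad\E(\id+\nabla v_n)^\dagger G=(1+\delta_n)\,\id.
\end{align*}
The first identity follows from \eqref{parity}. The second follows from \eqref{coupling} and
It\^o's isometry, using $\E F_{\tau_{n-1},\tau}=\id$ and \eqref{BB}.
Hence $C_{n-1}=(1+\delta_n)C_n$, with $C_N=2$.
Since $(1+\delta)e^{-\delta}\ge1-\min\{\delta,1\}^2$ for $\delta\ge0$, we infer from
\eqref{eta} that for $0\le n\le N$,
\begin{align*}
C_n=2\prod_{m=n+1}^N(1+\delta_m)
\ge2\frac{\lambda_N}{\lambda_n}\prod_{m=n+1}^N(1-\eta_m^2)
\ge2\frac{\lambda_N}{\lambda_n}(1-S).
\end{align*}
Expanding the square, and using $S\le2\min\{\varepsilon^2,1\}$, we conclude that
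\begin{align*}
\|\nabla U_n(0)-F_{\tau_n,\tau_N}\|^2=A_n+2\frac{\lambda_N}{\lambda_n}-2C_n
\le2\frac{\lambda_N}{\lambda_n}\big(e^{27S}-1+2S\big)\lesssim\varepsilon^2\lambda_N.
\end{align*}
This proves Lemma \ref{lem:euler}.\qed

\subsection{Appendix: Qualitative Integrability of $u$}\label{ss:app}

For completeness, we recall why $u(x,t)-x$ is stationary and why it and its derivatives have
finite moments, locally uniformly in $t$. The argument rests on the classical invariance of
the environment seen from the particle, cf.~\cite[Chapter 11]{KLO}.

\medskip

Almost surely, $b$ is smooth, divergence-free and of sublinear growth. For a fixed path $W$,
equation \eqref{sde} therefore defines area-preserving diffeomorphisms $x\mapsto X_t(x)$,
and $X_t(x)-x$ is stationary by uniqueness. For a stationary field $g\ge0$ and a probability
density $\zeta$ on $\mathbb{R}^2$, it follows that
\begin{align*}
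\E g(X_t(0))=\int dx\,\E\,\zeta(x+X_t(0))\,g(X_t(0))
=\E\int dx\,(\zeta g)(X_t(x))=\E\int dy\,(\zeta g)(y)=\E g .
\end{align*}
Thus $(\nabla^jb)(X_t)$ has the Gaussian law of $\nabla^jb(0)$ for every $j\ge0$.
By Jensen's inequality, for all $p<\infty$,
\begin{align*}
\E\exp\Big(p\int_0^tds\,|\nabla b(X_s)|\Big)\le\E\exp(pt|\nabla b|)<\infty.
\end{align*}
Now differentiate \eqref{sde} in $x$ and apply the inequalities of Gronwall and H\"older.
This bounds all moments of $X_t(x)-x$ and of its $x$-derivatives, uniformly in $W$ and locally
uniformly in $t$. Averaging over $W$ transfers these bounds to $u(x,t)-x$ and its
$x$-derivatives, and \eqref{pde} transfers them to $\partial_tu$.

\end{document}
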